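\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\Wlow}{\underline{W}}

\title{Mechanism Design with Limited Commitment\\ and Private Output Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a revelation principle for mechanism-selection games in which the designer commits only to short-term mechanisms and can communicate with them in private. With finitely many allocations, any horizon, and any compact type space, every equilibrium outcome can be obtained with truthful reports and a single private output: a \emph{lock}, which binds the agent to her first report and tells the designer nothing about it. The set of equilibrium outcomes is nonempty, and we describe it exactly by linear constraints that involve only the primitives. We then compare private with public output messages, a question left open by Doval and Skreta (2022). The two sets of outcomes can be disjoint. Privacy never lowers the designer's best equilibrium payoff when there are two periods, but it can do so when there are three.
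\end{abstract}

\textsc{Keywords:} \emph{mechanism design, limited commitment, revelation principle, informed principal, private communication}\\
\textsc{JEL classification:} D82, D86

\section{Introduction}

A designer who cannot commit to future contracts will use whatever he learns about the agent. Anticipating this, the agent conceals her information, and the classical revelation principle fails \citep{LT88,BS01}. \citet{DS22} recover a revelation principle by letting each short-term mechanism control what the designer learns. Their main theorem shows that it suffices to use mechanisms whose inputs are type reports and whose outputs are posterior beliefs.

That theorem assumes that output messages are public. In practice a firm seldom shows a customer the score that its software has assigned to her. If the designer alone sees the output, he becomes an informed principal. His later offers signal what he has seen, the agent's past messages shape her beliefs about it, and no public posterior summarizes the state of play. \citet[Section 2.2]{DS22} point out these difficulties and leave open how equilibrium outcomes with private and public outputs compare.

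This paper removes the assumption of public outputs and carries out the comparison. A mechanism may send the designer a private message and, as is usual with an informed principal \citep{My83}, may receive one from him. The randomization device is also observed privately. We keep the solution concept, Perfect Bayesian equilibrium.

Theorem \ref{thm:main} is the revelation principle for these games. In a \emph{canonical} equilibrium the agent always participates and reports truthfully, and the designer learns nothing about her beyond what the allocations reveal. The first mechanism hands him a lock that is statistically independent of her report. He enters the lock into each later mechanism, which uses it to check that she is repeating the same report. A sequence of short-term mechanisms thus acts as one long-term direct mechanism that either party can abandon.

The theorem also identifies which direct mechanisms can arise. An outcome is an equilibrium outcome if and only if it meets two conditions. The agent must gain nothing by lying or by quitting. The designer must expect, after each history of allocations, at least what he could secure knowing only that the agent is rational. Both conditions are linear in the outcome, and neither refers to continuation equilibria or involves a choice of information structure. The theorem establishes existence of equilibrium as well. It covers continuum type spaces within an extensive-form game, whereas \citet{DS22} treat them through a separate recursive notion of feasibility.

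Theorem \ref{thm:compare} compares the two kinds of output. In a two-period example, \emph{every} equilibrium with private outputs pays the designer more than \emph{every} equilibrium with public outputs. Hence neither set of outcomes contains the other, and posterior beliefs cease to be a sufficient language for outputs. With two periods privacy never lowers the designer's best payoff. With three periods it can, because it improves his deviations and so undermines his promises.

The results have two main limits. We take the set of allocations to be finite and payoffs to be continuous, although lotteries are unrestricted. Also, our equilibrium construction uses the freedom that Perfect Bayesian equilibrium leaves to beliefs after unexpected events. Under a refinement our conditions remain necessary, but we do not claim that they are sufficient.

\textbf{Related Literature:} The closest paper is \citet{DS22}, which builds on \citet{BS01,BS07}. Two later papers show that withholding stored information from the designer changes what he can achieve. In \citet{BGS23}, a durable-good seller deploys dynamic contracts that he can discard in any period. In \citet{LY22}, a committed mediator collects the agent's report and sends private recommendations over time. Both find that the Coase conjecture fails. In those models memory belongs to a long-lived contract or mediator. Here the players build it from one-period mechanisms, and we characterize all the outcomes that result. \citet{Kw19} studies a different source of private information for the designer, namely the reports of several agents with correlated types.

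The lock adapts known tools from cryptography: information checking \citep{RB89}, commitment with a trusted initializer \citep{Ri99}, and one-time authentication codes \citep{GMS74}. Describing outcomes through worst punishments follows \citet{Ab88}. The ideas that a surprised player may blame the communication device, and that sequential rationality then reduces to avoiding suitably dominated actions, come from \citet{My86}; see also \citet{SW21}. Our punishments rest on a disagreement about a correlating device, as do the equilibria of \citet{BD87}.

\textbf{Organization:} Section \ref{sec:model} sets up the model. Section \ref{sec:main} states the revelation principle and applies it to the sale of a durable good. Section \ref{sec:compare} compares private with public outputs, and Section \ref{sec:end} concludes. The appendices contain all proofs.

\section{Model}\label{sec:model}

\textbf{Primitives:} A principal (he) faces an agent (she) for $T\le\infty$ periods. The agent knows her type $\theta$, drawn from a full-support prior $\mu_1$ on a compact metric space $\Theta$. Each period produces an allocation in a finite set $A$. After $a^{t-1}=(a_1,\dots,a_{t-1})$, the feasible allocations form a set $\A_t(a^{t-1})$, which contains the outside option $a^*$. Let $Z\subseteq A^T$ be the compact set of feasible paths. The principal's payoff $W$ and the agent's payoff $U$ are continuous functions on $Z\times\Theta$. This covers discounting, and requires neither separability nor transfers. We write $[a^t]$ for the path that follows $a^t$ and then stays at $a^*$.

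\textbf{Mechanisms:} A mechanism is a Borel transition probability
\[
\varphi:X\times M\to\Delta(O\times S\times A),
\]
where $X,M,O,S$ are Polish spaces. The principal supplies the input $x\in X$ and the agent the input $m\in M$. The output $o\in O$ and the allocation are public, and only the principal sees the output $s\in S$. The mechanisms of \citet{DS22} have singleton $X$ and $S$.

A mechanism is \emph{finite} if its four message sets are finite subsets of $\N$, which we relabel freely. The \emph{null mechanism} has singleton message sets and implements $a^*$. A mechanism \emph{aborts} when it implements $a^*$ and announces this with a special public output. It is \emph{voidable} if some input of the principal makes it abort whatever the agent enters. A \emph{collection} $\I$ is any set of mechanisms that includes the finite ones.

\textbf{Mechanism-selection games:} A game consists of a collection and a \emph{device}. Before period 1 the device draws a pair of signals from a product of Polish spaces, independently of $\theta$, and shows one to each player in private. In each period the principal offers a mechanism from $\I$ whose allocations are feasible, and at the same time seals his input into it. The agent sees the mechanism but not the input. Her \emph{response} is either an input $m$ or a rejection. The \emph{result} $r$ of the period is a draw $(o,s,a)$ from $\varphi(x,m)$ in the first case. In the second case it is the rejection itself, with allocation $a^*$. The principal sees the result, and the agent sees its public part, which omits $s$.

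\textbf{Strategies and beliefs:} Each player conditions on the public history and on his or her private history, and holds a belief about the private history of the other. A strategy of the principal uses at most countably many offers after each sequence of past offers. For each fixed sequence of offers, strategies and beliefs are Borel in the remaining variables. Play then has a well-defined law without any measurable structure on the set of mechanisms, so the obstacle found by \citet{Au61} does not arise.

\textbf{Equilibrium outcomes:} A Perfect Bayesian equilibrium (PBE) requires sequential rationality and Bayes' rule where possible; Appendix \ref{app:def} gives the definition. Its \emph{outcome} is the induced distribution $\eta\in\Delta(\Theta\times Z)$. We write $\eta_\theta$ for the conditional law of the path given $\theta$, and $\eta(\cdot|a^{t-1})$ for the conditional law of the type given $a^{t-1}$. Let $\Out_\I$ be the set of PBE outcomes with collection $\I$ and some device.

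\begin{ex}\label{ex:good}
A seller has one unit of a durable good, which the buyer values at $\theta\in\Theta\subseteq[0,1]$. An allocation $(q,e)\in\{0,1\}^2$ specifies trade and payment, so lotteries generate all expected payments in $[0,1]$. The outside option is $(0,0)$, and it is the only feasible allocation after a sale. For $\delta\in(0,1)$, payoffs are $W=\sum_t\delta^{t-1}e_t$ and $U=\sum_t\delta^{t-1}(q_t\theta-e_t)$.
\end{ex}

\subsection{Canonical mechanisms and assessments}

Fix a Borel injection $\iota:\Theta\to[0,1)$. A \emph{key} $\kappa$ and a \emph{lock} $\lambda$ are points of $[0,1)^3$. The lock $\lambda$ \emph{fits} the pair $(\theta,\kappa)$ if
\begin{equation}\label{eq:fit}
\lambda_2=\lambda_1\iota(\theta)+\kappa_2
\quad\text{and}\quad
\lambda_3=\lambda_1\kappa_1+\kappa_3 \pmod 1 .
\end{equation}

\begin{definition}[Canonical mechanisms]
Each Borel map $\alpha:\Theta\to\Delta(A)$ defines two canonical mechanisms. In both, the agent enters a report and a key, $(\theta,\kappa)$.
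\begin{enumerate}
\item In the \emph{opening} mechanism the principal enters ``run'' or ``void.'' After ``run,'' the allocation is drawn from $\alpha(\theta)$. Independently, $\lambda_1$ is drawn uniformly, and the principal privately receives the lock determined by \eqref{eq:fit}.
\item In the \emph{locked} mechanism he enters a lock or ``void.'' If the lock fits $(\theta,\kappa)$, the allocation is drawn from $\alpha(\theta)$.
\end{enumerate}
In all other cases the mechanism aborts. There are no other outputs.
\end{definition}

\begin{definition}[Canonical assessments]
An assessment is canonical if the following hold on the path of play.
\begin{enumerate}
\item The principal runs an opening mechanism in period 1. Afterwards he offers locked mechanisms, which depend only on past allocations, and enters the lock he received.
\item The agent always participates. She enters her true type, together with a key that she draws uniformly once and for all.
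\item The principal's belief about her type depends only on past allocations.
\end{enumerate}
\end{definition}

One more mechanism is needed, and only off the path. In the \emph{gate} at $a^{t-1}$, each player enters a \emph{front code} and a \emph{back code} in $[0,1)$. The principal also enters a label $\ell\in\N$ and a feasible allocation $c$. The agent also enters a feasible allocation $p(\ell)$ for every label. If the front codes agree, the gate announces $\ell$ and implements $p(\ell)$. If only the back codes agree, it announces ``back'' and implements $c$. Otherwise it aborts.

\textbf{Canonical game:} The canonical collection consists of the finite mechanisms, the canonical mechanisms, and the gates. The canonical device shows each player a private copy of one uniform random number, together with an independent sequence of uniform numbers of his or her own. Let $\Out^C$ be the set of outcomes of canonical PBE of this game.

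\subsection{The principal's guarantee}

We now define what the principal can secure if he knows only that the agent is rational.

Fix $a^{t-1}$ and a finite mechanism that is feasible there. A \emph{script} $\gamma$ assigns to each result $r$, rejection included, a path $\gamma(r)\in Z$ that begins with $a^{t-1}$ and the allocation in $r$. A \emph{conjecture} is a distribution over pairs $(x,\gamma)$ of a sealed input and a script. It defines the following decision problem. The pair is drawn and hidden from the agent. She chooses a response and sees the public part of the result $r$. The path $\gamma(r)$ then unfolds one period at a time. At the end of any period she may quit, and receive $a^*$ from then on.

\begin{definition}[Justifiable responses]
A response is justifiable for type $\theta$ if it is optimal for her in the decision problem defined by some conjecture.
\end{definition}

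A \emph{plan} $\pi$ at $a^{t-1}$ is a finite lottery over pure rules. Each rule selects, in every period from $t$ on, a feasible finite mechanism and a sealed input as a function of the results since $t$. Let $g(\pi,\theta)$ be the lowest expected payoff that $\pi$ gives the principal when type $\theta$ may follow any strategy that uses only justifiable responses. The principal's \emph{guarantee} at the belief $\mu$ is
\begin{equation}\label{eq:guarantee}
\Wlow(\mu,a^{t-1})=\sup_{\pi}\int_\Theta g(\pi,\theta)\,\mu(d\theta).
\end{equation}
It is convex in $\mu$, and its definition does not refer to equilibrium.

\subsection{Discussion}\label{sec:discussion}

\textbf{Sealed inputs:} A sealed input, like a secret reserve price, lets the principal act on his information without disclosing it. We do not characterize the game in which he receives private outputs but cannot send inputs. Section \ref{sec:compare} shows that the inputs matter.

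\textbf{The device and beliefs off the path:} The canonical device is the private counterpart of public randomization. On the path the players are sure that they saw the same number. After an event of probability zero a player may doubt this, and different types may form different beliefs. Our construction uses this freedom.\footnote{The doubt need not concern an event outside the support of the device. One can shift the agent's copy by a random rational number of full support, modulo one, and let the gate compare front codes modulo the rationals. The device then has full support and the proof is unchanged.} The proof of necessity does not use it. That proof applies to every refinement of PBE, to games with a public draw in each period, and to games in which offers are drawn from a Borel family.

\section{Revelation principle}\label{sec:main}

A \emph{quitting time} is a map $\tau:Z\to\{0,1,\dots,T\}$, with the value $\infty$ allowed if $T=\infty$, such that the event $\{\tau\le t\}$ depends only on $a^t$. Let $\K$ be the set of distributions $\eta\in\Delta(\Theta\times Z)$ with marginal $\mu_1$ that satisfy two conditions. The first is \emph{incentive compatibility}: for every quitting time $\tau$ and $\mu_1\otimes\mu_1$-almost all $(\theta,\theta')$,
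\begin{equation}\label{IC}\tag{IC}
\int_Z U(a,\theta)\,\eta_\theta(da)\ \ge\ \int_Z U([a^{\tau}],\theta)\,\eta_{\theta'}(da).
\end{equation}
The second is \emph{credibility}: for every $t$ and every $a^{t-1}$ of positive probability,
\begin{equation}\label{CR}\tag{CR}
\E_\eta\big[W\,\big|\,a^{t-1}\big]\ \ge\ \Wlow\big(\eta(\cdot|a^{t-1}),a^{t-1}\big).
\end{equation}

\begin{theorem}[Revelation principle]\label{thm:main}
The set $\K$ is nonempty, convex, and compact. Every PBE outcome of every mechanism-selection game lies in $\K$, and every element of $\K$ is induced by a canonical PBE of the canonical game. Thus
\[
\bigcup_\I\Out_\I=\Out^C=\K .
\]
Moreover, $\Out_\I=\K$ for every collection $\I$ obtained by adding voidable mechanisms to the canonical one.
\end{theorem}

The last statement covers, for example, the game in which the principal may also offer any voidable mechanism with real-valued messages. Appendix \ref{app:main} proves the theorem. We describe the main steps here.

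\textbf{Necessity:} In any game, type $\theta$ can imitate $\theta'$ and reject every offer from some date on. This gives \eqref{IC}. The principal can discard what he has learned in private and switch to a plan. Whatever the agent infers from the switch, her responses are justifiable. This gives \eqref{CR}.

\textbf{Locks as memory:} Because the key is uniform, the lock is independent of the report. Because the agent does not know $\lambda_1$, she cannot change her report and still fit the lock. The second equation in \eqref{eq:fit} protects her in turn. Without it the principal could alter the lock so that a chosen type passes and the others fail. With it, any alteration makes the mechanism abort almost surely. Each party can therefore either continue with the direct mechanism or end it in plain view.

\textbf{Deterring the principal:} A minimax argument gives a justifiable strategy for the agent that holds the principal to his guarantee. The difficulty is to make this strategy part of an equilibrium. The principal needs an exact best reply, although his offers do not form a compact set. The agent needs to expect the script that justifies her response, although the principal has no wish to follow it. The gate solves both problems. The principal believes that the front codes agree, and the agent's proposals $p(\ell)$ give him exactly the supremum of what he could get by other means. The agent, surprised by his deviation, believes that only the back codes agree. The principal is sure that $c$ will not be used, so he is willing to let it follow a random script, and the agent's belief about that script is her conjecture.

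\textbf{Deterring the agent:} If the agent leaves the path, the surprised player is the principal. He concludes that she holds a different front code and enters that code from then on. She does not hold it, and she receives the outside option forever. A single rejection is therefore equivalent to quitting.

\subsection{The revelation principle at work}

By Theorem \ref{thm:main}, the principal has a best equilibrium, and its outcome solves
\begin{equation}\label{OPT}\tag{OPT}
\max_\eta\ \int W\,d\eta\qquad\text{subject to \eqref{IC} and \eqref{CR}.}
\end{equation}
This is a linear program, with one credibility constraint for each history of allocations and each plan. In the last period these constraints have a familiar form. Call a finite set of lotteries over $\A_T(a^{T-1})$ a \emph{menu} if it contains the sure allocation $a^*$.

\begin{prop}\label{prop:last}
If $T<\infty$, then $\Wlow(\mu,a^{T-1})$ is the supremum over menus of the principal's expected payoff when each type picks her best lottery and breaks ties against him.
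\end{prop}

In earlier periods an upper bound on the guarantee is often enough. We illustrate with Example \ref{ex:good}, for any distribution of values that is bounded away from zero.

\begin{prop}\label{prop:good}
In Example \ref{ex:good}, let $T=\infty$ and $\underline\theta=\min\Theta>0$. Suppose that $Q=(1-\delta)/\underline\theta\le1$. For every price $\hat\theta\in\Theta$, some canonical PBE yields the revenue
\[
Q\,\underline\theta+(1-Q)\,\hat\theta\,\mu_1([\hat\theta,1]).
\]
In particular, the seller can approach the static monopoly profit as $\delta\to1$.
\end{prop}

With public outputs and two values, \citet{DS24} show instead that the Coase conjecture holds. Proposition \ref{prop:good} relies on the off-path beliefs discussed in Section \ref{sec:discussion}. The next section exhibits a gain from privacy that holds whatever those beliefs are.

\section{Public and private output messages}\label{sec:compare}

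A \emph{public equilibrium} is a PBE of one of the games in \citet{DS22}. In those games $\Theta$ is at most countable, mechanisms have neither sealed inputs nor private outputs, all such mechanisms with $M=\Theta$ and $O=\Delta(\Theta)$ are available, and each period starts with a public uniform draw. A \emph{private equilibrium} is a PBE of one of the games in Section \ref{sec:model}.

\begin{theorem}[Public and private outputs]\label{thm:compare}\mbox{}
\begin{enumerate}
\item If $T\le2$, the principal's best private equilibrium pays him at least as much as any public equilibrium.
\item There is an environment with $T=2$ in which both kinds of equilibrium exist, and every private equilibrium pays him strictly more than every public equilibrium. In particular, the two sets of outcomes are disjoint.
\item There is an environment with $T=3$ in which some public equilibrium pays him strictly more than every private equilibrium.
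\end{enumerate}
\end{theorem}

The environment in part 2 is the following.

\begin{ex}\label{ex:main}
The types $0,1,2$ have probabilities $\frac12,\frac14,\frac14$. Payoffs are the sums of the entries below, where each triple lists the types in the order $0,1,2$. The first-period allocations $\mathsf H$ and $a^*$ end the relationship: only $a^*$ is feasible afterwards, and no further payoff accrues.
\begin{center}\small
\begin{tabular}{ccc|ccc}
\multicolumn{3}{c|}{Period 1}&\multicolumn{3}{c}{Period 2}\\
&Agent&Principal (any type)&&Agent&Principal\\\hline
$\mathsf N$&$(0,0,0)$&$0$&$\mathsf X_1$&$(1,0,1)$&$(0,4,0)$\\
$\mathsf R_0$&$(102,0,0)$&$0$&$\mathsf X_2$&$(1,1,0)$&$(0,0,4)$\\
$\mathsf R_1$&$(0,51,-51)$&$-102$&$\mathsf Y_1$&$(-1,0,1)$&$(1,0,0)$\\
$\mathsf R_2$&$(0,-51,51)$&$-102$&$\mathsf Y_2$&$(-1,1,0)$&$(1,0,0)$\\
$\mathsf H$&$(1.15,1.15,1.15)$&$1.7$&$\mathsf Z$&$(0,1,1)$&$(1,0,0)$\\
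$a^*$&$(0,0,0)$&$-1$&$a^*$&$(0,0,0)$&$(-1,-1,-1)$
\end{tabular}
\end{center}
\end{ex}

\begin{prop}\label{prop:example}
In Example \ref{ex:main}, the principal's best public equilibrium pays him $1.7$, and his first-period guarantee is at least $1.74$.
\end{prop}

The principal wants to give $\mathsf X_j$ to type $j\in\{1,2\}$, and to give type $0$ a fair lottery between the $\mathsf X$ and $\mathsf Y$ allocations. He can elicit the type in period 1 with a small chance of the reward $\mathsf R_\theta$. If he learns that the type is $0$, however, he is tempted by $\mathsf Z$. The other types like $\mathsf Z$, so the temptation raises the cost of their honesty. Suppose instead that type $0$ is pooled at random with type $1$ or type $2$. If the pool is public, she claims the $\mathsf X$ allocation meant for her partner. If it is private, she has to guess her partner, and she is wrong half of the time.

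For part 3 we add a period at the start, in which the agent must sink a cost of $1.15$. With public outputs the principal is willing to repay her with $\mathsf H$. With private outputs he can secure more than $\mathsf H$ gives him, so he cannot credibly promise to repay every type.

\section{Conclusions and Further Directions}\label{sec:end}

When outputs are public, all that a mechanism can pass on to its successors is a belief, and design under limited commitment becomes a problem of information design. When outputs are private, a mechanism can pass on a report without disclosing it. The classical direct mechanism then returns, constrained by each party's option to walk away.

Three questions remain. The first is how the set of outcomes shrinks when the device is public, or when all types must share their beliefs off the path. The second is whether Theorem \ref{thm:main} extends to infinite sets of allocations, where punishments would have to be chosen measurably over a continuum of histories. The third concerns several agents, who may need information about one another in order to punish the principal.

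\appendix

\section{Collected definitions and notation}\label{app:def}

\textbf{Perfect Bayesian equilibrium:} The public history lists the offers and the public parts of the results. The principal's private history lists his signal, his inputs, and his private outputs. The agent's private history lists her type, her signal, and her inputs. An assessment is a PBE if the following hold.
\begin{enumerate}
\item At every information set, the continuation strategy of the player who moves is optimal, given his or her belief and the opponent's strategy.
\item Initial beliefs are the conditional distributions given by the prior and the device.
\item Each time a player observes an offer or a result, the new belief is a version of the conditional law of the opponent's private history given the observation. This law is computed from the player's previous belief, the player's own action, and the opponent's strategy.
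\end{enumerate}
In the equilibrium of Appendix \ref{app:main}, every observation other than the lock has a discrete law under the observer's belief. We call a player \emph{surprised} by an observation that has probability zero under this law. Condition 3 does not restrict the belief of a surprised player.

\textbf{Standard results:} We use three results from the literature.

\emph{Selection} \citep[Proposition 7.33]{BS78}. Let $D$ be a closed subset of $B\times C$, with $B$ metric and $C$ compact metric, and let $F$ be lower semicontinuous on $D$. The projection of $D$ on $B$ is closed. On it, $b\mapsto\min\{F(b,c):(b,c)\in D\}$ is lower semicontinuous, and a minimizer can be chosen as a Borel function of $b$.

\emph{Minimax} \citep{Fa53}. Let $B$ be convex and let $C$ be convex, compact, and Hausdorff. If $F:B\times C\to\mathbb R$ is affine in each argument and continuous in the second, then $\min_C\sup_BF=\sup_B\min_CF$.

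\emph{Existence} \citep{MW85}. A two-player Bayesian game with finite action sets, bounded Borel payoffs, and independent types in Polish spaces has an equilibrium.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Call a strategy of the agent \emph{admissible} if all its responses to finite mechanisms are justifiable.

\subsection{Necessity and nonemptiness}

\begin{lemma}\label{lem:just}
Fix a history of allocations.
\begin{enumerate}
\item Every type has a justifiable response to each finite mechanism. The types for which a given response is justifiable form a closed set, on which a justifying conjecture can be chosen as a Borel function of the type.
\item For each plan $\pi$, the function $g(\pi,\cdot)$ is lower semicontinuous. It is attained by an admissible strategy that is Borel in the type.
\item Suppose that the agent faces a finite mechanism, and that her continuation strategy is optimal against some belief and some strategy of the principal. Then every response she uses with positive probability is justifiable.
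\end{enumerate}
\end{lemma}

\begin{proof}
1. Conjectures form a compact metric space. So do the rules for quitting, which make a binary choice at countably many nodes. The payoff in the decision problem is jointly continuous in the conjecture, the rule, and the type. Hence the value of each response is continuous in the conjecture and the type, and the set of pairs at which that response is optimal is closed. The selection theorem applies. There are finitely many responses, so one of them is always optimal.

2. A plan reaches countably many information sets of the agent, so her pure strategies against it form a compact metric space. The principal's payoff is jointly continuous in her strategy and her type. By part 1, the admissible pairs form a closed set. Apply the selection theorem.

3. Let $m$ be such a response and let $u$ be her optimal payoff. Draw the principal's private history, which includes his sealed input $x$, from her belief. For each result $r$, draw $\gamma(r)$ from the law of the path under the following play. He follows his strategy from that history and $r$. She behaves as she would after $m$ and the public part of $r$, except that she rejects forever if $m$ and $r$ disagree about whether she participated. The law of $(x,\gamma)$ is a conjecture.

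In its decision problem, choosing $m$ and never quitting yields $u$. She can reproduce any other response and quitting rule in the game, by behaving as just described and rejecting from the quitting date on. So no choice yields more than $u$.
\end{proof}

We will use \eqref{CR} in the following equivalent form: for every $a^{t-1}$ and every plan $\pi$ at $a^{t-1}$,
\begin{equation}\label{eq:linear}
\int\mathbf 1\{a\text{ begins with }a^{t-1}\}\,\big(W(a,\theta)-g(\pi,\theta)\big)\,d\eta\ \ge\ 0 .
\end{equation}

\begin{lemma}\label{lem:nec}
Every PBE outcome lies in $\K$.
\end{lemma}

\begin{proof}
In a PBE, the strategies of the principal and of each type are optimal ex ante. The signals are independent of the type. So type $\theta$ can generate $\eta_{\theta'}$ by imitating $\theta'$, and she can reject all offers after $\tau$. This proves \eqref{IC}.

Let the principal follow his strategy unless the first $t-1$ allocations are $a^{t-1}$, in which case he switches to $\pi$. By Lemma \ref{lem:just}, the agent's strategy is admissible. Conditional on her type and on everything that precedes the switch, he therefore expects at least $g(\pi,\theta)$. The deviation is unprofitable, which proves \eqref{eq:linear}.
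\end{proof}

\begin{lemma}\label{lem:K}
Among the distributions with marginal $\mu_1$, condition \eqref{IC} and each inequality \eqref{eq:linear} define closed convex sets. Their intersection $\K$ is nonempty and compact.
\end{lemma}

\begin{proof}
The distributions with marginal $\mu_1$ form a compact set, and the conditions are linear in $(\eta_\theta)$. Condition \eqref{IC} says that
\[
\iint\phi(\theta,\theta')\big(U(a,\theta)-U([a'^{\,\tau}],\theta)\big)\,\eta(d\theta,da)\,\eta(d\theta',da')\ge0
\]
for all $\tau$ and all continuous $\phi\ge0$. The map $a\mapsto[a^\tau]$ is continuous, so this is a closed condition. The integrand in \eqref{eq:linear} is bounded and upper semicontinuous, so the integral is upper semicontinuous in $\eta$.

Fix finitely many inequalities \eqref{eq:linear} and $\varepsilon>0$. By compactness, it suffices to find $\eta$ that satisfies \eqref{IC} and violates none of them by more than $\varepsilon$. Choose a finite $N\le T$, no earlier than the dates at which their plans start, such that allocations after $N$ change $W$ by at most $\varepsilon/2$. Consider the following game without a device. Up to date $N$ the principal may offer the null mechanism or, where feasible, any of the finitely many mechanisms that these plans use by date $N$. After $N$ he must offer the null mechanism. With a small positive probability, his pure strategy is replaced by one drawn uniformly.

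Responses after $N$ are irrelevant, so both players have finitely many pure strategies and an equilibrium exists. Its outcome satisfies \eqref{IC}, as in Lemma \ref{lem:nec}. Every information set that the agent can reach under her own strategy has positive probability. By Lemma \ref{lem:just}, almost every type therefore responds justifiably at all of these sets. If the replacement probability is small, the principal's actual play is within $\varepsilon/2$ of a best reply. Cutting a plan off at $N$ costs him at most another $\varepsilon/2$. The deviation in Lemma \ref{lem:nec} now gives each chosen inequality up to $\varepsilon$.
\end{proof}

\subsection{An auxiliary game}

Fix $a^{t-1}$ and $\mu\in\Delta(\Theta)$. The \emph{auxiliary game} starts at $a^{t-1}$ with the type drawn from $\mu$, and it has no device. In each period the principal has three kinds of option. He can offer a finite mechanism with a sealed input. He can \emph{pass}, which implements $a^*$. He can \emph{delegate with a label} $\ell\in\N$, in which case the agent sees $\ell$ and picks any feasible allocation.

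At a public history $h$, the principal has finitely many private histories, which we number $i=1,2,\dots$. The agent has finitely many sequences $j$ of past inputs. A belief $\beta(h,i)$ of the principal is a distribution of $(\theta,j)$.

\begin{lemma}\label{lem:aux}
The auxiliary game has an admissible strategy $\rho$ for the agent, Borel in her type, and beliefs $\beta$ for the principal with the following properties.
\begin{enumerate}
\item The beliefs start at $\mu$ and satisfy Bayes' rule where possible.
\item The strategy that delegates with label $i$ at each $(h,i)$ is optimal against $\rho$ at every information set of the principal.
\item His initial payoff is at most $\Wlow(\mu,a^{t-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Compactness.} Describe a strategy of the agent by its realization weights. The weight of an action at an information set is the product of the probabilities that type $\theta$ assigns to that action and to her earlier actions. View each weight as an element of $L^\infty(\mu)$ with the weak$^*$ topology. The weights of an admissible strategy satisfy three conditions. They are nonnegative. Those at an information set add up to the weight of her preceding action, or to $1$ if there is none. The weight of a response vanishes on the types for which it is not justifiable.

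Conversely, every such family comes from an admissible strategy. At each information set, take Borel versions of the ratios of weights, and use the first permitted action on the types for which these ratios fail to define an admissible mixed action.

By the theorems of Alaoglu and Tychonoff, these families form a compact convex set. A pure strategy of the principal reaches finitely many histories by each date, and $W$ is uniformly continuous. Its payoff is thus a uniform limit of finite sums of integrals against weights, so it is affine and continuous in the weights. The same holds for continuation strategies from any public history, under any belief whose marginal on $\Theta$ is absolutely continuous with respect to $\mu$. All beliefs below have this property.

\emph{Step 2: Minimax.} Fix a finite mixture of pure strategies of the principal, and let the agent pick $a^*$ whenever he delegates. Passing and delegating then amount to offering the null mechanism and ignoring the response. So the mixture amounts to a plan $\pi$. By Lemma \ref{lem:just}, she can hold him to $\int g(\pi,\theta)\,d\mu\le\Wlow(\mu,a^{t-1})$. By the minimax theorem, a single admissible strategy holds all his strategies to $\Wlow(\mu,a^{t-1})$.

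\emph{Step 3: Attaining the values at one public history.} Fix an admissible strategy $\sigma$, a public history $h$, and beliefs $\beta(h,i)$. Let $v_i$ be the supremum of the principal's payoffs at $(h,i)$ against $\sigma$. We modify $\sigma$ after delegation at $h$, so that no $v_i$ changes and each $v_i$ is attained by delegating with label $i$ forever.

Fix $i$, and choose pure continuation strategies $\pi^k$ whose payoffs at $(h,i)$ tend to $v_i$. Each depends only on what happens from $h$ on, so it is also available at every $(h,i')$. Define a continuation $\sigma^{i,k}$ for the agent after label $i$ at $h$ as follows. Starting from her true $(\theta,j)$, she privately simulates the play of $\pi^k$ against $\sigma$. As long as the principal delegates with label $i$, she picks the simulated allocation. Once he does anything else, she follows $\sigma$ as if the simulated history had occurred. This continuation is admissible, because justifiability depends only on the type, the mechanism, and past allocations.

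Consider any pure strategy that starts with label $i$ at some $(h,i')$. The date at which it stops using this label is determined by the allocations. Its payoff against $\sigma^{i,k}$ equals the payoff against $\sigma$ of following $\pi^k$ until that date and then switching. This is at most $v_{i'}$. Using label $i$ forever at $(h,i)$ yields the payoff of $\pi^k$.

By Step 1, the sequence $(\sigma^{i,k})_k$ has a cluster point $\sigma^i$. Against $\sigma^i$ the bounds $v_{i'}$ still hold, and using label $i$ forever at $(h,i)$ yields exactly $v_i$. Construct $\sigma^i$ from $\sigma$ for each $i$, and then replace the continuation after each label $i$ by $\sigma^i$.

\emph{Step 4: Induction over dates.} Start with the strategy of Step 2 and the belief $\mu$. Given the beliefs of date $n\ge t$, apply Step 3 at every public history of that date. Define the beliefs of date $n+1$ by Bayes' rule where possible. Elsewhere, let the type have law $\mu$ and let $j$ take a fixed value. The changes made at date $n$ leave earlier behavior intact. Behavior at each date is therefore eventually constant, and this defines an admissible strategy $\rho$ that satisfies property 1.

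Let $v(h,i)$ be the value $v_i$ at the moment when Step 3 is applied at $h$. Just after the changes of date $n$, the numbers $v$ of dates $n$ and $n+1$ are values against one and the same strategy, which agrees with $\rho$ at date $n$. Hence, if $(h',i')$ denotes the next information set under $\rho$,
\[
v(h,i)\ \ge\ \E\big[v(h',i')\big]\quad\text{for every option, with equality for label }i .
\]
If $T<\infty$, then $v$ at date $T+1$ is the expected final payoff. If $T=\infty$, then $v$ at date $n$ differs from the expectation of $W([a^{n-1}],\theta)$ by an amount that vanishes uniformly as $n\to\infty$. Iterating the display shows that no strategy earns more than $v(h,i)$ against $\rho$, and that the strategy in property 2 earns this amount. Step 2 gives property 3.
\end{proof}

\subsection{Sufficiency}

Fix $\eta\in\K$. Consider the canonical device and the canonical collection, possibly enlarged by voidable mechanisms. We construct a canonical PBE with outcome $\eta$. Together with Lemmas \ref{lem:nec} and \ref{lem:K}, this proves the theorem.

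\textbf{The direct mechanism:} Let $Z^+$ be the closed set of paths all of whose initial segments have positive probability under $\eta$. Let $G\subseteq\Theta\times\Delta(Z)$ be the support of the law of $(\theta,\eta_\theta)$. By continuity, the inequality in \eqref{IC} holds between any two points of $G$, and every measure that appears in $G$ is concentrated on $Z^+$. Since $G$ is compact and $\mu_1$ has full support, $G$ projects onto $\Theta$. On the null set where $(\theta,\eta_\theta)\notin G$, redefine $\eta_\theta$ by a Borel selection from $G$. Then \eqref{IC} holds for \emph{all} $\theta$ and $\theta'$, and $\eta_\theta(Z^+)=1$ for all $\theta$.

Let $\alpha_t(\cdot|\theta,a^{t-1})$ be the conditional law of $a_t$ given $a^{t-1}$ under $\eta_\theta$. Where $\eta_\theta(a^{t-1})=0$, let it select $a^*$.

\textbf{Properties of the lock:} Suppose that the opening mechanism produces $\lambda$ from $(\theta,\kappa)$.
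\begin{enumerate}
\item[(L1)] If $\kappa$ is uniform and independent of $\theta$, then $\lambda$ is uniform and independent of $(\theta,\kappa_1)$.
\item[(L2)] Given $(\theta,\kappa)$, any different input $(\theta',\kappa')$ fits $\lambda$ with probability zero.
\item[(L3)] Under the hypothesis of (L1), and given $(\theta,\lambda)$, any different lock $\lambda'$ fits $(\theta,\kappa)$ with probability zero.
\end{enumerate}
Property (L1) holds because $\kappa_2$ and $\kappa_3$ are independent uniform shifts. For (L2), if $\theta'\ne\theta$ or $\kappa_1'\ne\kappa_1$, then only finitely many values of $\lambda_1$ satisfy \eqref{eq:fit} for both inputs. Otherwise \eqref{eq:fit} forces $\kappa'=\kappa$. For (L3), if $\lambda_1'\neq\lambda_1$, then only finitely many values of $\kappa_1$ satisfy the second equation for both locks. Otherwise \eqref{eq:fit} forces $\lambda'=\lambda$.

\textbf{Signals:} Write $f_P$ and $f_A$ for the players' copies of the common number. The principal's own draws include a spare front code $f'$, a back code $b_P$, and a number $\zeta$. The agent's own draws are a back code $b_A$, a key $\kappa$, and numbers $\xi_1,\xi_2,\dots$, of which she uses $\xi_n$ to randomize at date $n$.

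For each history of allocations and each finite mechanism, fix a Borel map from $[0,1)$ onto the set of scripts that has a Borel right inverse. Thus $\zeta$ selects a script, and every distribution of scripts arises from some distribution of $\zeta$.

\textbf{Phases:} The \emph{prescribed offer} after $a^{t-1}$ is the canonical mechanism with allocation rule $\alpha_t(\cdot|\cdot,a^{t-1})$. It is the opening mechanism if $t=1$ and the locked mechanism otherwise. The \emph{regular phase} lasts as long as every offer is the prescribed one, is accepted, does not abort, and leads to a history of allocations that has positive probability under $\eta$.

Suppose that this first fails in period $t$. The \emph{punishment phase} then starts in that period and lasts forever. It uses the objects $\rho$ and $\beta$ that Lemma \ref{lem:aux} gives for $a^{t-1}$ and $\mu=\eta(\cdot|a^{t-1})$.

Both players translate the periods from $t$ on into a history of the auxiliary game. A period with a finite mechanism is left as it is. A period in which any other mechanism is rejected or aborts becomes a pass. Each remaining period becomes a delegation with the realized allocation. Its label is $\ell$ if a gate announced $\ell$, and $1$ otherwise.

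\textbf{The principal's strategy:} In the regular phase he makes the prescribed offer and enters ``run'' or his lock. In the punishment phase he uses a \emph{working code} $f^*$. It equals $f'$ if he followed this prescription in period $t$, and $f_P$ otherwise. At a history that translates into $(h,i)$, he offers the gate and enters the codes $f^*$ and $b_P$, the label $i$, and an allocation $c$ chosen as follows.

Suppose that his latest offer other than a gate was a finite mechanism, with result $r$, and let $\gamma$ be the script that $\zeta$ selects for it. If every later period has announced ``back'' and followed $\gamma(r)$, then $c$ is the next allocation of $\gamma(r)$. In all other cases $c=a^*$.

\textbf{The agent's strategy:} Faced with the prescribed offer in period 1, she enters her type and $\kappa$. Faced with a later prescribed offer in the regular phase, she considers the problem of when to quit the process $(\alpha_n)$ for her first report. She repeats her first input unless quitting is strictly better, in which case she rejects. She treats all other offers as follows.
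\begin{enumerate}
\item To a finite mechanism she responds as $\rho$ does at the translated history.
\item She accepts a gate. She enters the front code $f_A$ and draws each $p(\ell)$ as $\rho$ does after label $\ell$. Her back code is $b_A$, or else $b_A+\frac12$ modulo one, as specified below.
\item She rejects every other mechanism.
\end{enumerate}
Her decisions to quit, here and below, compare the payoff from quitting with the conditional value of continuing. Such rules are Borel, and they are optimal because $U$ is continuous.

\textbf{Beliefs:} We specify only the components that affect payoffs; the others can be filled in arbitrarily.

In the regular phase the principal holds the belief generated by the prescribed play, given his signal, his lock, and the allocations. By (L1), its marginal on types is $\eta(\cdot|a^{t-1})$. The agent keeps her initial belief about his signal. She believes that his lock was produced from her first input with $\lambda_1$ uniform. A player who is surprised while the regular phase continues keeps these beliefs.

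In the punishment phase, at a history that translates into $(h,i)$, the principal believes the following.
\begin{enumerate}
\item[(P)] The pair $(\theta,j)$ has law $\beta(h,i)$, and $f_A=f^*$. The code $b_A$ and the unused numbers $\xi_n$ are independent, uniform, and independent of $(\theta,j)$.
\end{enumerate}
The agent updates by Bayes' rule until she is surprised. She then adopts one of two beliefs.
\begin{enumerate}
\item[(A1)] Suppose that she is offered a finite mechanism, which is always a surprise. Let $m$ be the response selected by her current number $\xi_n$. She believes that $b_P=b_A$, and that $f_P$ and $f'$ are uniform and independent of everything else. She believes that the sealed input and the script selected by $\zeta$ are distributed according to a conjecture that justifies $m$, chosen as in Lemma \ref{lem:just}.
\item[(A2)] After any other surprise she believes that $f_P$, $f'$, and $b_P$ are uniform and independent of everything else. If the surprise is the offer of a gate, she believes that he entered $f^*$ and $b_P$. If it is the offer of another infinite mechanism, she believes that he voided it.
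\end{enumerate}
Under (A1) and its updates, she enters the back code $b_A+\frac12$ once quitting is optimal in the decision problem of her conjecture, given the response she actually made. In all other cases she enters $b_A$.

\textbf{The principal in the punishment phase:} Under (P), each of his moves is equivalent to an option of the auxiliary game against $\rho$. A finite mechanism is the same option. A gate with front code $f^*$ and label $\ell$ is a delegation with label $\ell$. A gate with any other front code aborts almost surely, because $b_A$ is uniform, and so it is a pass. Every other offer is rejected and is also a pass.

When he is not surprised, Bayes' rule therefore preserves (P), by property 1 of Lemma \ref{lem:aux}. When he is surprised, (P) is a permitted belief. By property 2, his strategy is optimal. In particular, the choice of $c$ does not affect his expected payoff.

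It remains to check that (P) is permitted when the phase starts. If he followed the prescription in period $t$, then the end of the regular phase surprises him, and he may believe that $f_A=f'$. If he did not, then $f^*=f_P$, and his regular belief already satisfies (P) at the root of the auxiliary game. His move in period $t$ is either one of those just listed, or the prescribed offer with another input. The latter aborts almost surely, by (L3) or because it is voided, and so it is a pass.

\textbf{The principal in the regular phase:} We have just seen that any deviation after $a^{t-1}$ starts the auxiliary game. By property 3 of Lemma \ref{lem:aux}, it yields at most $\Wlow(\eta(\cdot|a^{t-1}),a^{t-1})$. By \eqref{CR}, this is at most $\E_\eta[W|a^{t-1}]$, his payoff from conforming forever. Conditioning on the date of the first deviation shows that no strategy is profitable.

\textbf{The agent in the punishment phase:} Under (A2), she expects every future offer to be a gate whose two codes she will almost surely miss. She believes that any other infinite mechanism currently on offer is voided. So she expects $a^*$ forever whatever she does, and her strategy is optimal. The same is true if the regular phase ends without surprising her. She then believes that the principal followed the prescription, so that his codes are $f'$ and $b_P$, which are uniform under her belief.

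Under (A1), she expects every future offer to be a gate whose front code she will almost surely miss. Entering $b_A$ yields the next allocation of $\gamma(r)$ and reveals nothing else. Rejecting, or entering another back code, yields $a^*$ now and in all later periods. Her problem is therefore exactly the decision problem of her conjecture. The response $m$ is optimal in it, and her back codes implement optimal quitting after every response. She is indifferent about her front code and her proposals $p(\ell)$.

\textbf{The agent in the regular phase:} By (L2), after her first input she can only repeat it or end the regular phase. Ending it does not surprise her, and gives her $a^*$ forever. Her key does not affect her payoff. Each of her strategies is thus equivalent to a mixture of pairs of a report $\theta'$ and a quitting time $\tau$. Her quitting rule is optimal after every report. By \eqref{IC}, it is optimal to report truthfully and never quit. In particular, a truthful type never strictly prefers to quit at a history with $\eta_\theta(a^{t-1})>0$.

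The assessment is therefore a PBE. It is canonical, and its outcome is $\eta$. \qed

\subsection{Proofs of Propositions \ref{prop:last} and \ref{prop:good}}

\begin{proof}[Proof of Proposition \ref{prop:last}]
A menu is a finite mechanism with no sealed input. In the last period its justifiable responses are exactly the optimal ones, so the guarantee is at least the stated supremum.

Conversely, take a plan and condition on the mechanism it offers. Averaging this mechanism over the conditional law of the sealed input gives a menu. Every best choice from the menu is justifiable in the original mechanism, with that law as the conjecture. The agent can therefore hold the plan to an average of payoffs from menus with adverse tie-breaking.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
We first show that, before a sale, no plan guarantees a continuation revenue above $1-\delta$ in current units. Fix $\theta$ and a finite mechanism. Let $q(x,m)$ be the probability of trade and $e(x,m)$ the expected payment. Let $v$ be the value of the zero-sum game in which the buyer chooses $m$ to maximize $\theta q-e$. Consider the conjecture in which $x$ follows a minimizing mixture. Let its script give $a^*$ forever after acceptance, and a free good in the next period after rejection.

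If $v\le\delta\theta$, then rejection is justifiable, and we let her reject. Otherwise every input in her maximin mixture is justifiable, and we let her use this mixture. For each $x$ it gives $\theta q-e\ge\delta\theta$, and hence $e\le(1-\delta)\theta q\le(1-\delta)q$. The good is sold at most once, so her expected payments add up to at most $1-\delta$.

Now choose $\chi\in(0,1]$ with $\chi/(1-\delta+\delta\chi)=Q$. Types below $\hat\theta$ receive the good with probability $\chi$ in each period, and pay $\underline\theta$ in expectation when they do. The other types receive it at once and pay $Q\underline\theta+(1-Q)\hat\theta$ in expectation. The first option gives type $\theta$ the payoff $Q(\theta-\underline\theta)$, and quitting it never helps. The second gives her this payoff plus $(1-Q)(\theta-\hat\theta)$. So \eqref{IC} holds. Before a sale, the continuation revenue is always at least $Q\underline\theta=1-\delta$. After a sale, only $a^*$ is feasible. So \eqref{CR} holds, and Theorem \ref{thm:main} applies.
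\end{proof}

\section{Proofs of Section \ref{sec:compare}}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Throughout, $j$ ranges over $\{1,2\}$.

\textbf{The guarantee:} Fix $\varepsilon\in(0,1)$ and consider the following plan. In period 1 the agent reports $m\in\{0,1,2\}$. The allocation is $\mathsf R_m$ with probability $0.01$ and $\mathsf N$ otherwise. The private output is $s=m$ if $m\neq0$. If $m=0$, it is uniform on $\{1,2\}$ and independent of the allocation. In period 2 the principal seals $s$, and the agent names $k\in\{1,2\}$. With probability $1-\varepsilon$ the allocation is $\mathsf X_s$ if $k=s$ and $\mathsf Y_s$ if $k\ne s$. With probability $\varepsilon$ it is $\mathsf X_{3-k}$.

In period 2, type $j$ values $\mathsf X_s$ and $\mathsf Y_s$ equally. Naming $j$ gives her $\varepsilon$ more than naming $3-j$, and at least $\varepsilon$ in total, so it is her only justifiable response. Type $0$ obtains $\varepsilon$ against either input by naming $k$ at random, so she cannot justify rejection.

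In period 1, only the truth is justifiable. Rejection yields $0$. Type $0$ obtains at least $1.02$ by telling the truth and quitting, and at most $1$ by lying. For type $j$, all second-period payoffs lie in $[0,1]$, so quitting never helps. Under any conjecture, a lie raises her expected second-period payoff by at most the total variation distance between the two laws of the result. Reporting $0$ costs her $0.51$ in period 1, and the distance is $0.505$. Reporting $3-j$ costs her $1.02$, and the distance is $1$.

Type $0$ thus reports truthfully and then names $k\ne s$ with probability $\frac12$, whatever her strategy. The principal expects at least
\[
-\tfrac12\cdot0.01\cdot102+(1-\varepsilon)\left(\tfrac12\cdot4+\tfrac12\cdot\tfrac12\right),
\]
which tends to $1.74$ as $\varepsilon\to0$.

\textbf{An upper bound for public equilibria:} Consider a public equilibrium, or its continuation after any first offer. Define
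\[
\Phi(a,0)=W(a,0)-U(a,1)-U(a,2),\qquad\Phi(a,j)=W(a,j)+2U(a,j).
\]
Neither type $j$ gains by imitating type $0$, so
\[
\E[\Phi]-\E[W]=\frac12\sum_j\int U(a,j)\,(\eta_j-\eta_0)(da)\ \ge\ 0 .
\]
Condition on all that the principal knows once he has made his second offer, and let $p_0$ be the conditional probability of type $0$. We claim that the conditional expectation of $\Phi$ is at most $4(1-p_0)-0.6\,p_0$. Since $\E[p_0]=\frac12$, the claim gives $\E[W]\le1.7$.

The claim holds with equality after $\mathsf H$. It holds after $a^*$, where $\Phi=-1$. After any other first allocation, period 1 contributes at most $0$ to $\Phi$. For type $j$, period 2 contributes $4$ under $\mathsf X_j$ and at most $2$ otherwise. For type $0$, it contributes $0$ under $\mathsf Y_1$ or $\mathsf Y_2$, and $-1$ otherwise. This proves the claim if $p_0=0$, so assume $p_0>0$.

Let $x$ and $y$ be the conditional probabilities that type $0$ receives an $\mathsf X$ allocation and a $\mathsf Y$ allocation. For each type $j$ of positive conditional probability, let $x_j$ be the probability that she receives $\mathsf X_j$. We use three facts.
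\begin{enumerate}
\item Type $0$ can reject. Hence $x\ge y$, and so $y\le\frac12$.
\item Type $0$ obtains $x-y\le1-2y$. She could obtain at least $2x_j-1$ by copying the responses of type $j$. Hence $1-x_j\ge y$.
\item The principal can offer $\mathsf Z$ mixed with a small chance of $\mathsf X_1$, which all types strictly prefer to rejection. So his second-period payoff is at least $p_0$. It is at most $p_0(1-x)+4(1-p_0)$. Since $x\ge y$, we get $p_0y\le4(1-p_0)$.
\end{enumerate}
The conditional expectation of $\Phi$ is therefore at most
\[
p_0(y-1)+(1-p_0)(4-2y)\ \le\ 4(1-p_0)+p_0\Big(y-1-\frac{y^2}{2}\Big)\ \le\ 4(1-p_0)-\frac58\,p_0 ,
\]
which proves the claim. The argument uses only that the second mechanism has no sealed input. The bound $1.7$ thus also applies when outputs are private but the principal cannot send inputs.

\textbf{A public equilibrium that attains the bound:} Take the public game with $M=\Theta$ and $O=\Delta(\Theta)$. In period 2, the direct mechanisms under which all three types are willing to participate and tell the truth form a polytope. Let $V$ be the set of its vertices that are optimal for the principal under some belief. Let the agent participate and tell the truth when a vertex is offered, and otherwise choose her first best response in a fixed order. Every offer then induces a point of the polytope. So a vertex that is optimal under the principal's belief is an optimal offer.

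Now fix a first offer. Let $P_m$ be the law of the result after each of the four responses $m$, and let $\bar P$ be their average. Choose densities $D_m=dP_m/d\bar P\in[0,4]$ that are jointly Borel in the offer and the result. Let $\nu$ be the law of $(D,a_1)$ under $\bar P$. Consider the Bayesian game in which the agent knows $\theta$ and chooses $m$, while the principal has an independent type $(D,a_1)\sim\nu$ and chooses a vertex in $V$. Payoffs are $D_m$ times the total payoffs from $a_1$ and that vertex; the vertex is irrelevant if $a_1$ ends the relationship. This game has an equilibrium. Describe the principal's strategy by the joint law of his type and his action. Since payoffs are continuous, the set of equilibria has a closed graph in $\nu$. By the selection theorem and disintegration, equilibrium strategies can be chosen as Borel functions of the offer.

Let the players follow these strategies after the offer. Outside a set of results that has probability zero under the agent's strategy, the principal's mixture is optimal for his Bayesian posterior. On that set, let the public draw of period 2 select a vertex according to his mixture, and give him a belief under which this vertex is optimal. This defines a continuation equilibrium after every first offer, and each pays him at most $1.7$. The offer of $\mathsf H$ for sure is accepted by all types and pays him $1.7$. Making this offer completes a public equilibrium.
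\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
1. Let $\eta$ be the outcome of a public equilibrium. It satisfies \eqref{IC}, by the argument of Lemma \ref{lem:nec}. In the last period the principal can secure the payoff of any menu with adverse tie-breaking. If the menu has more lotteries than there are types, he keeps one best lottery for each type, which can only shrink each type's set of best choices. Averaging over the public histories with given allocations and applying Proposition \ref{prop:last} shows that $\eta$ satisfies \eqref{CR} at date $T$.

If $\eta$ also satisfies \eqref{CR} at date 1, then $\eta\in\K$. If it does not, its payoff is below the first-period guarantee, and hence below the payoff of every element of the nonempty set $\K$. In both cases Theorem \ref{thm:main} gives the conclusion.

2. This follows from Proposition \ref{prop:example} and Theorem \ref{thm:main}.

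3. Add a period before Example \ref{ex:main}, with allocations $\mathsf I$ and $a^*$. The allocation $a^*$ ends the relationship with zero payoffs. The allocation $\mathsf I$ costs every type $1.15$, pays the principal $L>0$, and is followed by Example \ref{ex:main}.

In the public game, let all types accept every initial offer and enter the same input, and let the principal keep his prior whatever the result. After $\mathsf I$, let them play the equilibrium constructed above. Every type obtains $0$ whatever her initial response. It is optimal for the principal to offer $\mathsf I$ for sure, and he earns $L+1.7$.

For the private games, let $\K'$ be the set of distributions with marginal $\mu_1$ that satisfy \eqref{IC} and satisfy \eqref{eq:linear} at the history $\mathsf I$. It contains $\K$, it is compact by Lemma \ref{lem:K}, and it does not depend on $L$.

Suppose that some $\eta\in\K'$ selects $\mathsf I$ with probability one, and write $W$ and $U$ for the payoffs within Example \ref{ex:main}. By \eqref{IC} with $\tau=0$, each type expects $U$ to be at least $1.15$. On every path, $W(a,j)+2U(a,j)\le4$ for $j\in\{1,2\}$, and $W(a,0)\le1.7$. Hence $\E_\eta[W]\le1.7$. But credibility at $\mathsf I$ requires $\E_\eta[W]\ge1.74$, a contradiction.

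By compactness, there is $\varepsilon>0$ such that $\mathsf I$ has probability at most $1-\varepsilon$ throughout $\K'$. Every private equilibrium therefore pays the principal at most $(1-\varepsilon)L+4$. This is less than $L+1.7$ when $L>2.3/\varepsilon$.
\end{proof}

\end{document}
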